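# When do $T_c$ and the CuO$_2$ plane buckling peak at the same doping? An exact criterion in the interlayer tunneling model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The buckling of the CuO$_2$ planes and $T_c$ can reach their maxima at the same doping. This has been attributed to interlayer pair tunneling on the basis of a numerical mean-field calculation. We treat the tunneling term and its coupling to the lattice exactly, and derive both doping curves near the van Hove filling when $T_c$ and the tunneling amplitude $J$ are small compared with the bandwidth. The buckling survives above $T_c$. There, and in the ground state, it has a single maximum at the van Hove filling for every $J/T_c$. The transition temperature peaks at the same filling if and only if $J/T_c\le j_c$, where $j_c$ is a pure number between 4 and 5. In that range $T_c$ and the buckling obey a scaling law independent of the band parameters. Beyond it the $T_c$ maximum splits, and the largest buckling lies at a local minimum of $T_c$.

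## I. Introduction

Diffraction on a 123 cuprate shows that $T_c$ and the buckling angle $\theta$ peak at the same oxygen content [1]. Neutron scattering shows that the buckling phonon softens on entering the superconducting state [2]. Sardar and Bhattacharjee [3] explained both effects by letting the buckling modulate the pair tunneling between the planes of a bilayer [4,5]. They solved the mean-field gap equation numerically for one band structure and found similar doping curves for $T_c$ and $\theta$. Their buckling is built from anomalous averages and vanishes above $T_c$.

The mean-field step is not controlled, because the tunneling term is diagonal in momentum. It predicts $T_c\ge J/4$ at the van Hove filling even without in-plane attraction [5,6]. Strong and Anderson [7] and Sarker and Anderson [8] diagonalized this term exactly on a rigid lattice, and Ref. [8] shows that it produces no superconductivity by itself. These works consider neither the lattice nor the position of the $T_c$ maximum relative to the saddle point.

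In this paper we solve the problem of Ref. [3] without the mean-field step. We use the block diagonalization of Refs. [7,8] and the familiar van Hove logarithm [9]. The new results are the scaling laws (11), (12) and (14), the single maximum of the buckling, and the sharp threshold (16). They establish the coincidence of the maxima throughout the range $T_c\ge J/4$ of mean-field theory, and show that it fails for $T_c\le J/5$.

## II. Exact treatment of the interlayer tunneling model

We set $t=k_B=\hbar=1$. For $\mathcal N$ cells and layers $l=1,2$,

$$H=\sum_{kl\sigma}\xi_kn_{kl\sigma}-\sum_kJ_k\hat\tau_k-\frac V{\mathcal N}\sum_lB_l^\dagger B_l+\frac{\Pi^2}{2\mathcal{NM}}+\frac{\mathcal NKu^2}2 . \tag{1}$$

Here $\xi_k=\epsilon_k-\mu$, $b_{kl}=c_{-kl\downarrow}c_{kl\uparrow}$, $\hat\tau_k=b^\dagger_{k1}b_{k2}+{\rm h.c.}$ and $B_l=\sum_kf_kb_{kl}$. The form factors are $f_k=\cos k_x-\cos k_y$ and $g_k=(f_k/2)^4$. The uniform oxygen displacement $u$ has momentum $\Pi$ and gives $\tan\theta=2u/a$. As in Ref. [3], $t_\perp$ is linear in $u$, so $J_k=Jg_k(1+u/d)^2$ with a fixed length $d$.

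The band is smooth and has square symmetry. Its only critical points on the level $\epsilon=0$ are nondegenerate saddles at $M=(\pi,0)$ and $(0,\pi)$. An example is the $t$–$t'$ band with $|t'|<t/2$, measured from its saddle energy.

As $\mathcal N\to\infty$, $u$ becomes classical: the Golden–Thompson inequality and a narrow trial wave packet give matching bounds on the free energy per cell. The $V$ term can then be linearized exactly. This is Bogoliubov's theorem [10], which requires the $B_l$, and their commutators with each other, with their adjoints and with the other terms, to have norm $O(\mathcal N)$. Up to a term independent of $u$ and $\Delta_l$, the free energy is the minimum of

$$\Phi=\tfrac12Ku^2+\frac{|\Delta_1|^2+|\Delta_2|^2}V-T\langle\ln Z_k\rangle . \tag{2}$$

Brackets denote zone averages. $Z_k$ is the partition function of the 16-state block $\xi_k(n_k-2)-J_k\hat\tau_k-\sum_l(\delta_lb^\dagger_{kl}+{\rm h.c.})$, with $\delta_l=f_k\Delta_l$. Stationarity in $u$ gives

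$$Ku=\frac{2J}d\Big(1+\frac ud\Big)\Theta,\qquad \Theta=\langle g_k\tau_k\rangle , \tag{3}$$

where $\tau_k$ is the thermal mean of $\hat\tau_k$. Since $|\Theta|\le1$, we have $u=O(J)$.

**Normal state.** Put $x=\xi_k/T$ and $j=2h=J_k/T$. At $\delta_l=0$ the block gives [8]

$$Z=2\cosh2x+8\cosh x+4+2\cosh j=4[(1+\cosh x)^2+\sinh^2h],\qquad\tau=\frac{2\sinh j}Z. \tag{4}$$

Thus $u>0$ above $T_c$. For $\delta_1=\delta_2=\delta$, second-order perturbation theory raises $\ln Z$ by $c\,\delta^2/T^2$, where $c=N/Z$ and

$$N=\frac{4\sinh x}x+\frac{e^{2x}-e^{2h}}{x-h}+\frac{e^{2h}-e^{-2x}}{x+h}=4\int_0^1[\cosh sx+e^{(1-s)j}\cosh2sx]\,ds. \tag{5}$$

The first term comes from states with a singly occupied layer. The other two come from transitions between the symmetric one-pair state and the empty and full states.

Momentum-local interactions can cause a first-order transition ahead of the linear instability [11]. At fixed $u$ this is excluded by

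$$\ln Z(\delta_1,\delta_2)\le\ln Z(0,0)+c\,(|\delta_1|^2+|\delta_2|^2)/2T^2 . \tag{6}$$

We prove (6) by the Lee–Yang methods of Refs. [12,13]; see Ref. [14] for a related theorem on fermions. The Trotter approximants of $Z$ have nonnegative coefficients in $\delta_l,\delta_l^*$, so we may take $\delta_l>0$.

First set $J_k=0$ and insert $(1+z_{lr}b_l^\dagger)(1+z'_{lr}b_l)$ in each time slice $r$ of width $\eta$. One layer contributes $2+{\rm tr}\,U=\det(1+U)$, where $U$ is a product of matrices

$$\begin{pmatrix}e^{-\eta\xi}&0\\0&e^{\eta\xi}\end{pmatrix},\qquad\begin{pmatrix}1&z\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\z'&1\end{pmatrix}.$$

The first preserves ${\rm Re}\,v_1v_2^*$. The others raise it by $|v_2|^2{\rm Re}\,z$ and $|v_1|^2{\rm Re}\,z'$. Hence $U$ has no eigenvalue $-1$ when all $z,z'$ have positive real part.

Tunneling is restored, to Trotter accuracy, by applying $\prod_r(1+\eta J_k\partial_{z_{1r}}\partial_{z'_{2r}})(1+\eta J_k\partial_{z_{2r}}\partial_{z'_{1r}})$. The Lieb–Sokal lemma [12] states that if polynomials $P,Q$ have no zeros when all variables have positive real part, then $P(\partial)Q$ has none there or vanishes identically. Here its constant term is positive.

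Set $z_{lr}=z'_{lr}=\eta\zeta\delta_l$ and let $\eta\to0$. By Hurwitz's theorem, the even function $Z(\zeta\delta_1,\zeta\delta_2)$, of exponential type, has only imaginary zeros $\pm iy_n$. It equals $Z(0,0)\prod_n(1+\zeta^2/y_n^2)$, so its logarithm is bounded by its quadratic term. The coefficient of $\delta_1\delta_2$ in that term is nonnegative, and (6) follows.

At the minimizing $u$, the system is therefore normal if $VX<2$ and superconducting if $VX>2$, where

$$X(\mu,T)=T^{-1}\langle f_k^2\,c(\xi_k/T,J_k/T)\rangle. \tag{7}$$

**Ground state.** The lowest state of a block has nonnegative amplitudes on the four states without broken pairs. By Cauchy–Schwarz, its energy can only fall if the two one-pair amplitudes, and also $|\delta_1|,|\delta_2|$, are replaced by their root mean squares. So we may take $\delta_1=\delta_2=\delta$.

In any energy unit, write $x,j,q$ for $\xi_k,J_k,\delta^2$. The ground-state energy is $-\Lambda$, where $\Lambda$ is the largest root of $(\Lambda-j)(\Lambda^2-4x^2)=4q\Lambda$ [8]. With $E=\Lambda-j$, implicit differentiation gives

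$$\bar\tau=\partial_j\Lambda=\frac{2q}{E^2+2qj/\Lambda},\qquad\bar c=\partial_q\Lambda=\frac{E\bar\tau}q . \tag{8}$$

These replace $\tau$ and $c$ in (3) and (7), and the gap equation is $VX=2$. The cubic shows that $\Lambda$ increases with $|x|$ and that $\Lambda E\ge4q$. It also makes $q$ a convex increasing function of $\Lambda$, so $X$ decreases with the gap.

## III. Buckling and $T_c$ near the van Hove filling

Fix $j>0$, put $J=jT_0$, and choose $V$ so that $VX(0,T_0)=2$ at $u=0$. We let $T_0\to0$ with the band, $K$ and $d$ fixed, and write $L=\ln(1/T_0)$. All estimates are uniform for bounded $m=\mu/T_0$.

In Morse coordinates near the saddles, a symmetric $C^1$ weight $F$ satisfies

$$\langle F\,\delta(\omega-\epsilon_k)\rangle=\nu F(M)\ln(1/|\omega|)+\mathcal R[F]+O(|\omega|^{1/2}\|F\|_{C^1}).$$

Here $\nu>0$ and $\mathcal R$ is a bounded linear functional. If the $C^1$ norm of $\varphi(x,\cdot)$ is $O((1+x^2)^{-1})$, integration over $\omega=Tx$ gives

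$$\frac1T\langle\varphi(\epsilon_k/T,k)\rangle=\nu\int\varphi(x,M)\ln\frac1{T|x|}\,dx+\mathcal R\Big[\int\varphi\,dx\Big]+O(T^{1/2}). \tag{9}$$

Since $c=1/(|x|-h)+O(e^{-|x|})$, this applies to shifts $c(x-m)-c(x)$ and to $j$-derivatives of $c$. It also applies to the corresponding ground-state kernels. These are homogeneous functions of $(x,\delta,j)$, and the prefactors $f^2$ and $g$ keep their $C^1$ norms bounded at the nodes.

For a shift, $\int\varphi\,dx=0$, so $\mathcal R$ drops out. What remains is the transform

$$\mathcal P[\varphi](m)=\int_{-\infty}^\infty\varphi(x)\ln|1+m/x|\,dx .$$

Equation (9) also gives the electron number as ${\rm const}+4\nu L\mu+O(T_0)$; at this accuracy only the neighborhoods of the saddles matter. Thus $m$ measures the doping. At fixed doping it varies with temperature by $O(1/L)$, which does not affect the results below.

**Transition temperature.** From (9),

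$$X(\mu,T)-X(0,T)=-4\nu\,\mathcal P[c](\mu/T)+O(T^{1/2}),\qquad-T\partial_TX(0,T)=4\nu S\ln\frac1T+O(1), \tag{10}$$

where $S=2+j\int\partial_jc\,dx$, evaluated at $j=J/T$.

We need $S>0$. After the shift $x=h+z$, the second term of (5) contributes $(e^{2z}-1)/(ze^{-j}Z)$ to $c$. This increases with $j$ at fixed $z$, and the third term is its mirror image. So only the first term can lower $S$. With $w=1+\cosh x\ge2$, it lowers $S$ by

$$2h\sinh h\cosh h\int\frac{(\sinh x/x)\,dx}{(w^2+\sinh^2h)^2}\le\frac h{3\sqrt{\cosh h}}\int\frac{dx}{\sqrt w}=\frac{\sqrt2\,\pi h}{3\sqrt{\cosh h}}<1.6 .$$

We used $\sinh x/x\le w/2$, $\cosh h\ge0.9h^2$, and $(\frac34w^2+\cosh^2h)^2\ge3w^{3/2}\cosh^{5/2}h$, which is a weighted arithmetic–geometric mean inequality. Hence $S>0.4$.

The feedback $J\to J(1+u/d)^2$ changes $X$ by only $O(JL)$. By (10), $VX<2$ from $T_0(1+{\rm const}/L)$ up to some fixed small temperature. Above that temperature $X$ is bounded, while $2/V\to\infty$. Solving (10) near $T_0$ gives $T_c(0)=T_0[1+o(1/L)]$ and

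$$\boxed{\frac{T_c(\mu)}{T_c(0)}=1-\frac{\mathcal P[c](m)}{S\,L}+o(1/L).} \tag{11}$$

**Buckling above $T_c$.** Let $T_b/T_0>1$ be fixed, evaluate $\tau$ at $j=J/T_b$, and put $W=\int\tau\,dx$. Equations (3) and (9) give $u(0)\simeq2\nu JT_bWL/(Kd)$ and

$$\boxed{\frac{\theta(\mu)}{\theta(0)}=1-\frac{\mathcal P[\tau](\mu/T_b)}{W\,L}+o(1/L).} \tag{12}$$

The product $T_bW$ tends to $J$ for $T_b\ll J$ and to $J/3$ for $T_b\gg J$. The buckling therefore persists far above $T_c$.

**Buckling at $T=0$.** Use $T_0$ as the energy unit and put $\bar W(q)=\int\bar\tau\,dx$. Changing variables to $\sigma=4q/(\Lambda E)$ gives

$$\bar\tau\,|dx|=\frac{|dr|}{\sqrt{1-\sigma}},\qquad r=\frac qE=\frac{\sigma j+\sqrt{\sigma^2j^2+16\sigma q}}8 .$$

Since $\partial_qr=(j^2+16q/\sigma)^{-1/2}$ increases with $\sigma$, the derivative $\bar W'=\partial_q\bar W$ is positive. Integrating Euler's homogeneity relation for $\bar c$, with $\partial_j\bar c=\partial_q\bar\tau$, gives

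$$-2q\int\partial_q\bar c\,dx=2+j\bar W'. \tag{13}$$

To leading order in $L$ the gap equation at $M$ reads $\int(\bar c-c)\,dx=0$. By (13) it has exactly one root $q>0$. Doping shifts this root by $-2q\,\mathcal P[\bar c]/[(2+j\bar W')L]$. Adding the resulting change of $\Theta$ to its direct change gives

$$\boxed{\frac{\theta(\mu)}{\theta(0)}=1-\frac{\mathcal P[\psi](m)}{\bar WL}+o(1/L),}\qquad\psi=(1+\gamma E)\bar\tau,\quad\gamma=\frac{2\bar W'}{2+j\bar W'} . \tag{14}$$

The kernel $\psi$ decreases with $\Lambda$, and hence with $|x|$, provided

$$\gamma(E^2+2qj/\Lambda)<(1+\gamma E)(2E-2qj/\Lambda^2).$$

This holds because $0<\gamma<2/j$ and $2q/\Lambda\le E/2$. The left side is below $E(1+\gamma E)$, and the right side is at least $\frac32E(1+\gamma E)$.

**The buckling has a single maximum.** For an even kernel $\varphi(x)=C(x^2)$ define

$$A(Y)=\int_0^\infty[C(Y)-C(Y+s)]\,s^{-3/2}ds .$$

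Abel inversion gives $\varphi(x)=(2\pi)^{-1}\int_{x^2}^\infty A(Y)(Y-x^2)^{-1/2}dY$. Inserting the logarithmic potential of the arcsine distribution,

$$\mathcal P[\varphi](m)=\tfrac12\int_0^{m^2}A(Y)\,{\rm arccosh}\big(|m|/\sqrt Y\big)\,dY. \tag{15}$$

If $A(Y)>0$ for $Y>0$, then $\mathcal P$ increases strictly with $|m|$. This covers every decreasing kernel, in particular $\tau$ and $\psi$. Both limiting buckling curves therefore have their only maximum at $\mu=0$, for every $j$.

## IV. Splitting of the $T_c$ maximum

The kernel $c$ need not be decreasing. By (15), $\mathcal P[c]=-c(0)\Gamma m^2+o(m^2)$, where

$$\Gamma(j)=\int_0^\infty\Big[\frac{c(x)}{c(0)}-1\Big]\frac{dx}{x^2}.$$

We shall prove the following.

> **$\Gamma$ has exactly one zero $j_c$, and $4<j_c<5$. For $j\le j_c$, $\mathcal P[c]$ increases strictly with $|m|$. For $j>j_c$, it has a strict local maximum at $m=0$.** (16)

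Write $N=\sum N_nx^{2n}/(2n)!$ and $Z=\sum Z_nx^{2n}/(2n)!$. Then

$$N_n=4\Big[\frac1{2n+1}+4^nI_{2n}\Big],\qquad Z_0=14+2\cosh j,\qquad Z_n=2\cdot4^n+8\quad(n\ge1),$$

where $I_k=\int_0^1s^ke^{(1-s)j}ds$. These obey $I_0=(e^j-1)/j$, $I_k=(kI_{k-1}-1)/j$ and $\partial_jI_k=I_k-I_{k+1}$. Define

$$r_n=N_n/Z_n,\quad\rho_n=r_n/r_0,\quad\lambda_n=\partial_j\ln N_n,\quad\lambda=\partial_j\ln Z_0,\quad p=Z_0/Z .$$

Then $c(0)=r_0$ and

$$\Gamma=\sum_{n\ge1}(\rho_n-1)w_n,\qquad w_n=\frac{Z_n}{(2n)!}\int_0^\infty\frac{x^{2n-2}}Z\,dx. \tag{17}$$

The table lists the values of these elementary expressions that we need.

| $j$ | $Z_0$ | $r_0$ | $\rho_1$ | $\rho_2$ | $\rho_3$ | $\lambda$ | $\lambda_0$ | $\lambda_1$ | $\lambda_2$ |
|---|---|---|---|---|---|---|---|---|---|
| 2.6 | 27.54 | .8416 | 0.976 | | | | | | |
| 4 | 68.62 | .8394 | 1.648 | 0.929 | .600 | .795 | .715 | .416 | .269 |
| 4.5 | 104.03 | .7991 | 2.148 | 1.122 | .696 | .865 | .751 | .447 | .288 |
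| 5 | 162.42 | .7507 | 2.880 | 1.386 | .821 | .914 | .780 | .477 | .308 |

**Monotonicity.** We use four facts.

1. The $r_n$ decrease with $n$ for $n\ge1$, since $N_{n+1}/N_n\le4(2n+1)/(2n+3)<Z_{n+1}/Z_n$.
2. Let $C(y)=c(\sqrt y)$, with primes denoting $y$-derivatives. By fact 1, $N'/Z'$ decreases. At any critical point of $C$, therefore, $C''Z=N''-CZ''<0$. So $C$ decreases if $\rho_1\le1$, and otherwise rises to a single maximum at some $y_0$ and then falls.
3. The quantities $N_n$, $\lambda_n$, $\lambda$ and $p$ increase with $j$, the $\lambda_n$ by log-convexity. The $w_n$ decrease.
4. Each $N_n$ is concave in $Z_0$, because $e^{(1-s)j}/\sinh j$ decreases with $j$. With the table, this gives $r_0\ge r_0(4)$ on $[2.6,4]$. Since $\lambda_0<\lambda$ at $j=4$, it also shows that $r_0$ decreases, and all $\rho_n$ increase, for $j\ge4$.

**The values at $j=4$ and $5$.** The trapezoidal rule with unit step approximates $\Gamma$ by

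$$\frac{4(\rho_1-1)}{Z_0}+\sum_{x=1}^\infty\frac{c(x)}{r_0x^2}-\frac{\pi^2}6 . \tag{18}$$

| $x$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $c$ at $j=4$ | .8927 | .9077 | .6876 | .4603 | .3259 | .2482 |
| $c$ at $j=5$ | .8189 | .9609 | .8648 | .5783 | .3878 | .2833 |

For $x\ge7$, Eq. (5) gives $c\le1/(x-2)$ at $j=4$ and $c\ge1/(x-2)$ at $j=5$. Also $\sum_{x\ge7}1/[(x-2)x^2]=0.01489$. So (18) is below $-0.106$ at $j=4$ and above $0.039$ at $j=5$.

The integrand of $\Gamma$ is analytic for $|{\rm Im}\,x|\le\pi/2$. Shifting the contour [15] bounds the error of (18) by $(e^{\pi^2}-1)^{-1}$ times the integral of its modulus along ${\rm Im}\,x=\pi/2$. With $s=\sinh h$ and $b=\sinh^2x-s^2+1$,

$$|Z(x+i\pi/2)|=4\sqrt{b^2+4s^2},\qquad Z(x)\le4(2b+3s^2+2).$$

Cauchy–Schwarz gives $Z(x)/|Z(x+i\pi/2)|<9.5$ at both values of $j$. Since $|N(x+i\pi/2)|\le N(x)\le r_1Z(x)$, the error is at most $2(9.5\rho_1+1)/(e^{\pi^2}-1)<0.003$. Thus

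$$\Gamma(4)<-0.10,\qquad\Gamma(5)>0.036. \tag{19}$$

**The range $j\le4$.** We have $N_0-r_1Z_0=\frac43+\frac23j-\frac1{60}j^2+\frac7{180}j^3+\cdots$, and all higher coefficients are negative. (Compare $4/(k+1)!$ with $5/(6\,k!)$ for even $k$, and with $1/(6(k-1)!)$ for odd $k$.) Divided by $j^3$, this function decreases on $(0,2.6]$, and it is positive at $2.6$. There $\rho_1<1$, so $\Gamma<0$.

On $[2.6,4]$, each term of (17) with $n\ge2$ is at most its value at $j=4$, by facts 3 and 4. For $n=1$, the function $r_1-r_0(4)$ is concave in $Z_0$, and $\lambda_1/\lambda>1-1/\rho_1$ at $j=4$. Its tangent there shows that $(\rho_1-1)/Z_0$ is at most its value at $j=4$. Since $Z_0w_1=8\int_0^\infty p\,dx$ increases with $j$, we get $\Gamma(j)\le\Gamma(4)<0$.

**The range $4\le j\le5$.** We show that every term of (17) increases. This is immediate when $\rho_n\le1$, which leaves $n=1,2$.

The rate $-\partial_j\ln w_n$ is $\lambda$ times the mean of $p$ under the weight $x^{2n-2}p$, and is largest for $n=1$. From $\partial_xZ\le2(Z-Z_0)\coth x$ we obtain $p(1-p)\ge-\frac12\tanh x\,\partial_xp$. Hence

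$$\int_0^\infty p(1-p)\,dx\ge\tfrac12p(1)\tanh1>0.33,\qquad\int_0^\infty p\,dx\le\tfrac12(1+\ln Z_0)<3.05 .$$

So $-\partial_j\ln w_n<0.9\lambda$, and it suffices that $\lambda_0-\lambda_n<\lambda(0.1+0.9/\rho_n)$. Taking the least favorable endpoint for each quantity gives:

- $n=1$ on $[4,4.5]$: $0.336<0.41$;
- $n=1$ on $[4.5,5]$: $0.334<0.356$;
- $n=2$ on $[4,5]$: $0.512<0.59$.

By (19), $\Gamma$ has exactly one zero in this range.

**The range $j\ge5$.** Put $x=hv$, so that $h\Gamma=\int_0^\infty(c/r_0-1)\,dv/v^2$. We compare with $h=2.5$ at fixed $v$.

For $v\le0.8$, write $c/r_0=pN/N_0$. The factor $p$ increases with $h$, because $\partial_h\ln(Z-Z_0)\le2v\coth hv<1.67<2\lambda$. The other factor satisfies

$$\frac N{N_0}-1=\frac{\int_0^he^{-2s}(\cosh2sv-1)\,ds+e^{-2h}\int_0^h(\cosh sv-1)\,ds}{\int_0^he^{-2s}ds+he^{-2h}} .$$

The denominator decreases with $h$. The numerator is at least its value at $2.5$, since $\cosh2sv-1\ge2\int_0^{2.5}(\cosh s'v-1)\,ds'$ for $s\ge2.5$. Thus $c/r_0$ is at least its value at $j=5$.

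For $v\ge0.8$ we show that $hc$ increases with $h$. Write $hN=F+G$ with $G=4\sinh(hv)/v$. Then $\partial_hF=2F+4\cosh2x$ and $\partial_hG=4\cosh x$.

- If $v\le1$, then $4\cosh2x\ge2G$, so $\partial_h\ln(hN)\ge2\ge\partial_h\ln Z$.
- If $v>1$, Eq. (5) gives $(v-1)F\le2\sinh2x$. Hence $\partial_h\ln(hN)\ge2v-vG/(hN)$, while $\partial_h\ln Z\le2v-8v\cosh x/Z$. It suffices that $c\ge1/(2x)$. This holds because $Z\le2(e^{2x}+e^{2h})$ gives $c\ge\tanh(x-h)/[2(x-h)]\ge1/(2x)$.

Now $hr_0=2(e^j+j-1)/Z_0<2.0001$, and $hr_0=1.8768$ at $j=5$. For $v\ge0.8$, therefore, $c/r_0$ is at least $0.938$ times its value at $j=5$. At $j=5$ we have $c\ge r_0$ on $[0,2]$ by fact 2, so $\int_2^\infty c\,dx/(r_0x^2)\le\frac12+\Gamma(5)$. Altogether,

$$h\Gamma(j)\ge2.5\,[0.938\,\Gamma(5)-0.031]>0 .$$

**The whole curve for $j\le j_c$.** It remains to show $A(Y)>0$ for $Y>0$. This is clear if $C$ is decreasing, and also for $Y\ge y_0$. Otherwise $\rho_1>1$, so $2.6<j<5$ and $\rho_3<1$.

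Let $D=CC''-C'^2$. The condition $D(0)<0$ is equivalent to $Z_0(\rho_2-1)<19.2(\rho_1^2-1)$. This holds for $j\le4$ because $\rho_2<1$. On $[4,4.5]$ and $[4.5,5]$ the table gives $13<32$ and $63<69$.

At a first zero of $D$ in $(0,y_0]$ we would have $C'\ge0$, $C''\ge0$ and $C\ge r_0>r_3\ge N'''/Z'''$. Then

$$C'''Z=N'''-CZ'''-3C'Z''-3C''Z'<0,$$

so $D'=CC'''-C'C''<0$. This is impossible at a zero approached from below. Hence $\ln C$ is concave on $[0,y_0]$.

For $0<Y<y_0$ it follows that $C(Y+s)/C(Y)\le C(s)/C(0)$. For $s\le y_0$, use the log-concavity of $C(\min(y,y_0))$. For $s>y_0$, the inequality is strict, because $C(Y+s)<C(s)$ and $C(Y)>C(0)$. Therefore

$$A(Y)/C(Y)>A(0)/C(0)=-2\Gamma\ge0 .$$

This completes the proof of (16).

**Position of the split maxima.** For $h\ge1$ and $x\ge0$, Eq. (5) bounds $c$ above and below by constant multiples of $1/(1+|x-h|)$. Insert this in $\mathcal P[c]=\int_0^\infty c\ln|1-m^2/x^2|\,dx$. Then $\mathcal P[c]\to\infty$ as $|m|\to\infty$. For large $h$, $\mathcal P[c](h)\le-{\rm const}\cdot\ln^2h$, whereas $\mathcal P[c](m)\ge-O(\ln h)$ when $|m|/h$ stays away from 1. The minimizers therefore satisfy $|m|/h\to1$.

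For $J\gg T_c$, the maxima of $T_c$ thus approach $\mu=\pm J/2$. At these dopings one of the two Fermi surfaces $\xi_k=\pm J_k/2$ of Ref. [8] crosses the saddle point. The buckling comes from the region between those surfaces and stays centered at $\mu=0$.

## V. Softening of the buckling phonon

For $V=0$ the operator $\sum_kg_k\hat\tau_k$ commutes with $H$. In each of its eigenspaces the buckling mode is an exact harmonic oscillator, with $\mathcal M\omega^2=K-2J\Theta/d^2$. Eliminating $\Theta$ by (3) gives

$$\omega^2=\frac{\omega_0^2}{1+u/d},\qquad\omega_0^2=K/\mathcal M. \tag{20}$$

For $V>0$ and $T>T_c$, the pair field vanishes and, being charged, cannot mix linearly with $u$. Equation (20) then holds in the harmonic approximation. The normal-state softening $\delta\omega/\omega_0\simeq-u/2d$ follows the doping law (12) and stays single-peaked even when $T_c$ splits. We have not calculated the additional shift below $T_c$.

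In conclusion, for $J/T_c\le j_c$, eliminating the doping between (11) and either (12) or (14) makes $T_c$ a strictly increasing function of the buckling. The function is the same on the underdoped and overdoped sides. After the relative changes are multiplied by $L$, it depends only on $J/T_c$ and on the measuring temperature in units of $T_c$. For $J/T_c>j_c$ the two maxima separate.

These laws are asymptotic, and their expansion parameter $1/L$ is not very small in real materials. Momentum-diagonal tunneling is also an idealization [16], and experiments disfavor it as the main pairing mechanism in single-layer compounds [17]. We have omitted the buckling caused by the crystal field [18]. Within the model and this limit, the coincidence seen in Ref. [1] requires $J<5T_c$ and is guaranteed by $J\le4T_c$.
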